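\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ilc}{\operatorname{ilc}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Lagrange interpolation and the second main theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halburd and Korhonen showed that the derivative in Nevanlinna's second main theorem can be replaced by an arbitrary meromorphic function, at the cost of an explicit remainder, and they applied this to linear operators. We obtain their inequality, with a smaller remainder, by averaging the estimate that comes from interpolating $1$ and $w^{q-1}$ at the $q$ targets. The proof uses neither a choice of nearest target nor the Valiron--Mohon'ko theorem. The versions for differential and general linear operators follow in a few lines.
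\end{abstract}

\maketitle

\section{Introduction}

The second main theorem bounds the characteristic of a meromorphic function $f$ by the counting functions of its poles and of the zeros of $f-a_1,\ldots,f-a_q$, less a ramification term formed from $f'$. Halburd and Korhonen \cite[Theorem 2.1]{HK} proved a version in which the targets $a_j$ are meromorphic functions and any non-zero meromorphic function $g$ takes the place of $f'$. The choice $g=L(f)$ gives their second main theorems for a linear operator $L$ that annihilates the targets \cite[Theorems 3.1 and 4.1]{HK}.

We derive all three results from one observation. Put $P=\prod_j(f-a_j)$. By Lagrange's formula, both $g/P$ and $f^{q-1}g/P$ are linear combinations of the quotients $g/(f-a_j)$, with coefficients that depend only on the targets. This bounds $\max\{1,|f|\}^{q-1}|g/P|$, and Jensen's formula turns the bound into the theorem. Two conditions are left unstated in \cite{HK}. One concerns radii $r<1$ when a target has a pole at the origin, and the other concerns the functions to which the hypothesis on $L$ applies. We state them, and Examples \ref{origin} and \ref{translate} show that the results are false without them.

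The closest earlier arguments are the following two. The proof in \cite{HK}, modelled on Cherry and Ye \cite{CY}, selects at each point $z$ the target nearest to $f(z)$ and bounds the distances to the other targets from below. It then converts these bounds into an estimate for $\log^+|f|$, inserts $g$, and removes the dependence on the selected target before integrating. Here these steps are replaced by the triangle inequality, applied to identities that hold on the whole disc. The proof of the difference analogue in \cite[Theorem 2.4]{HK06}, which follows Nevanlinna's method \cite{Nev}, already uses the expansion of $g/P$. It then needs the Valiron--Mohon'ko relation $T(r,P)=qT(r,f)+S(r,f)$, and it gives no explicit remainder. The expansion of $f^{q-1}g/P$ makes that relation unnecessary, and using the two expansions together is our contribution. The underlying device, which bounds a system of polynomials from below by expressing powers of the coordinates in terms of them, is standard in the theory of heights \cite[Theorem VIII.5.6]{Sil}.

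\section{The inequality with an arbitrary ramification-type term}

For $0<R\le\infty$, denote by $\mathcal{M}_R$ the field of functions meromorphic in $|z|<R$. If $h\in\mathcal{M}_R\setminus\{0\}$, then $\ilc(h,0)$ is the first non-zero coefficient of its Laurent series at the origin. For $0<r<R$ we write
$$
\langle u\rangle_r=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta .
$$
As usual, $n(t,h)$ counts the poles of $h$ in $|z|\le t$ with multiplicity,
$$
N(r,h)=\int_0^r\frac{n(t,h)-n(0,h)}{t}\,dt+n(0,h)\log r,
$$
$m(r,h)=\langle\log^+|h|\rangle_r$ and $T(r,h)=m(r,h)+N(r,h)$. The only analytic result needed in this section is Jensen's formula,
\begin{equation}\label{jensen}
\langle\log|h|\rangle_r=N\left(r,\frac1h\right)-N(r,h)+\log|\ilc(h,0)|.
\end{equation}

\begin{theorem}\label{main}
Let $q\ge1$, let $f,a_1,\ldots,a_q\in\mathcal{M}_R$ be distinct, and let $g\in\mathcal{M}_R\setminus\{0\}$. Put $l=\min_{i<j}|a_i-a_j|$, with $l=\infty$ if $q=1$. Let $0<r<R$, and assume $r\ge1$ if some $a_j$ has a pole at the origin. Then
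\begin{equation}\label{smt}
(q-1)T(r,f)+N_g(r,f)\le N(r,f)+\sum_{j=1}^qN\left(r,\frac1{f-a_j}\right)+\mathcal{R}_0(r),
\end{equation}
where $N_g(r,f)=2N(r,f)-N(r,g)+N(r,1/g)$ and
\begin{equation*}
\begin{split}
\mathcal{R}_0(r)&=\sum_{j=1}^qT(r,a_j)
+\Biggl\langle\log\sum_{j=1}^q\left|\frac g{f-a_j}\right|\Biggr\rangle_r
+(q-1)\left\langle\log\left(1+\frac1l\right)\right\rangle_r\\
&\quad+\sum_{j=1}^q\log|\ilc(f-a_j,0)|-\log|\ilc(g,0)|.
\end{split}
\end{equation*}
\end{theorem}

\begin{proof}
Every polynomial $p$ of degree less than $q$ over $\mathcal{M}_R$ satisfies Lagrange's formula
$$
p(w)=\sum_{i=1}^qp(a_i)\prod_{j\ne i}\frac{w-a_j}{a_i-a_j},
$$
since the two sides agree at $a_1,\ldots,a_q$. Take $p=1$ and $p=w^{q-1}$, set $w=f$, and multiply by $H=g/\prod_{j=1}^q(f-a_j)$. This gives
\begin{equation}\label{lagrange}
\begin{split}
H&=\sum_{i=1}^q\frac g{f-a_i}\prod_{j\ne i}\frac1{a_i-a_j},\\
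f^{q-1}H&=\sum_{i=1}^q\frac g{f-a_i}\prod_{j\ne i}\left(1+\frac{a_j}{a_i-a_j}\right).
\end{split}
\end{equation}
In both products the factor with index $j$ has modulus at most $(1+1/l)\max\{1,|a_j|\}$. Hence, at all but finitely many points of $|z|=r$,
$$
\max\{1,|f|\}^{q-1}|H|\le\left(1+\frac1l\right)^{q-1}\prod_{j=1}^q\max\{1,|a_j|\}\cdot\sum_{i=1}^q\left|\frac g{f-a_i}\right|.
$$
Take logarithms and average over the circle. By \eqref{jensen}, applied to $g$ and to each $f-a_j$, the result is
\begin{equation}\label{averaged}
\begin{split}
(q-1)m(r,f)&+\sum_{j=1}^q\bigl(N(r,f-a_j)+N(r,a_j)\bigr)-N(r,g)+N\left(r,\frac1g\right)\\
&\le\sum_{j=1}^qN\left(r,\frac1{f-a_j}\right)+\mathcal{R}_0(r).
\end{split}
\end{equation}
Since $f=(f-a_j)+a_j$, we have $N(r,f)\le N(r,f-a_j)+N(r,a_j)$ for the permitted $r$. So the sum on the left is at least $qN(r,f)$, and adding $N(r,f)$ to both sides gives \eqref{smt}.
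\end{proof}

The remainder in \cite[Theorem 2.1]{HK} is $\mathcal{R}_0(r)$ with $\log(1+1/l)$ replaced by the larger quantity $\log^+(2/l)+\log2$. Theorem \ref{main} therefore implies that result.

The condition on $r$ was used only in the last step, where it prevents a pole of $a_j$ at the origin from being counted with a negative weight $\log r$. Thus \eqref{averaged} holds for every $r\in(0,R)$. Since $n(0,f-a_j)+n(0,a_j)-n(0,f)\le2n(0,a_j)$, inequality \eqref{smt} also holds at the excluded radii once $2\sum_jn(0,a_j)\log(1/r)$ is added to its right side. The next example shows that a correction is needed there, even with the larger remainder of \cite{HK}.

\begin{example}\label{origin}
Let $f=z$, $g=f'=1$, $a_1=1/z$, $a_2=-1/z$ and $r\le1/5$. All the characteristic and counting functions in \eqref{smt} vanish, including $T(r,a_j)=\log(1/r)+\log r$. The initial Laurent coefficients have modulus one. On $|z|=r$ we have $l=2/r$ and $|g/(f-a_j)|\le r/(1-r^2)$. So the left side of \eqref{smt} is zero, whereas the right side, with either remainder, is at most $\log\bigl(4r/(1-r^2)\bigr)<0$.
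\end{example}

\section{Differential operators}

From now on $f$ is a non-constant element of $\mathcal{M}=\mathcal{M}_\infty$. We write $S(r,f)$ for any quantity that is $o(T(r,f))$ as $r\to\infty$ outside an exceptional set $E$, taken to be the union of the finitely many exceptional sets involved. The functions $h\in\mathcal{M}$ with $T(r,h)=S(r,f)$ form a field $\mathcal{S}(f)$. In this section $E$ has finite linear measure.

The lemma on the logarithmic derivative states that $m(r,h^{(k)}/h)=S(r,h)$ for every non-constant $h\in\mathcal{M}$ and every $k\ge1$ \cite[Theorem 3.1]{Hay}. As in \cite{HK}, it leads to the following result, which is Theorem 3.1 there.

\begin{theorem}\label{diff}
Let $L(h)=h^{(n)}+\alpha_{n-1}h^{(n-1)}+\cdots+\alpha_0h$, with all $\alpha_k\in\mathcal{S}(f)$, and suppose that $L(f)\ne0$. For $q\ge1$ and distinct $a_1,\ldots,a_q\in\ker(L)\cap\mathcal{S}(f)$ we have
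\begin{equation}\label{smtL}
(q-1)T(r,f)+N_{L(f)}(r,f)\le N(r,f)+\sum_{j=1}^qN\left(r,\frac1{f-a_j}\right)+S(r,f).
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $g=L(f)$, which equals $L(f-a_j)$ for every $j$. We have
$$
\mathcal{R}_0(r)\le\sum_jT(r,a_j)+\sum_{i<j}m\left(r,\frac{1}{(a_i-a_j)^{q-1}}\right)+\sum_jm\left(r,\frac{L(f-a_j)}{f-a_j}\right)+O(1).
$$
The first two sums are $S(r,f)$ because $\mathcal{S}(f)$ is a field. So is the third, by the lemma on the logarithmic derivative and the relation $T(r,f-a_j)=T(r,f)+S(r,f)$.
\end{proof}

\section{Arbitrary linear operators}

Now let $E\subset(0,\infty)$ be any set with unbounded complement. The preceding proof also yields the next theorem, which is \cite[Theorem 4.1]{HK} with its hypothesis made explicit. We give a direct proof from \eqref{lagrange}, which shows that for small targets no pointwise estimate is needed.

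\begin{theorem}\label{general}
Let $L:\mathcal{M}\to\mathcal{M}$ be linear with $L(f)\ne0$. Let $q\ge1$, and let $a_1,\ldots,a_q\in\ker(L)\cap\mathcal{S}(f)$ be distinct. If
\begin{equation}\label{hyp}
m\left(r,\frac{L(h)}h\right)=o(T(r,h)),\qquad r\to\infty,\quad r\notin E,
\end{equation}
for $h=f-a_1,\ldots,f-a_q$, then \eqref{smtL} holds.
\end{theorem}

\begin{proof}
Put $g=L(f)=L(f-a_j)$, so that $m(r,g/(f-a_j))=S(r,f)$ by \eqref{hyp}. The products in \eqref{lagrange} lie in $\mathcal{S}(f)$, and hence both $m(r,H)$ and $m(r,f^{q-1}H)$ are $S(r,f)$. Therefore
\begin{equation*}
\begin{split}
(q-1)m(r,f)&\le m(r,f^{q-1}H)+m\left(r,\frac1H\right)=-\langle\log|H|\rangle_r+S(r,f)\\
&=N(r,g)-N\left(r,\frac1g\right)+\sum_{j=1}^qN\left(r,\frac1{f-a_j}\right)-qN(r,f)+S(r,f),
\end{split}
\end{equation*}
by \eqref{jensen} and $N(r,f-a_j)=N(r,f)+S(r,f)$. This is \eqref{smtL}.
\end{proof}

In particular, the theorem applies when \eqref{hyp} holds for the non-constant elements of a subfield $\mathcal{N}\subset\mathcal{M}$ containing $f$ and the targets. The subfields used in \cite{HK} are $\mathcal{M}$ itself, the functions of hyper-order less than one, and the functions of order zero. Each of them contains the targets whenever it contains $f$. Indeed, the targets there are small outside a set of finite linear measure, so $T(r,a_j)\le T(2r,f)$ for all large $r$.

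The printed statement of \cite[Theorem 4.1]{HK} displays \eqref{hyp} only for $h=f$ and does not require $a_j\in\mathcal{N}$. Our last example shows that this does not suffice, even if \eqref{hyp} is assumed for all non-constant $h\in\mathcal{N}$.

\begin{example}\label{translate}
Let $f=e^z+z$ and $\mathcal{N}=\C(f)$. Since $f$ is transcendental over $\C(z)$, we have $z\notin\mathcal{N}$. So there is a $\C$-linear map $L:\mathcal{M}\to\mathcal{M}$ with $L(h)=h'$ on $\mathcal{N}$ and $L(z)=0$. By the lemma on the logarithmic derivative, \eqref{hyp} holds for every non-constant $h\in\mathcal{N}$. For $q=1$ and $a_1=z$, however, \eqref{smtL} would read
$$
N\left(r,\frac1{e^z+1}\right)\le S(r,f).
$$
This is false, since the left side and $T(r,f)$ are both asymptotic to $r/\pi$.
\end{example}

\begin{thebibliography}{9}

\bibitem{CY}
W.~Cherry and Z.~Ye, \emph{Nevanlinna's theory of value distribution}, Springer-Verlag, Berlin, 2001.

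\bibitem{HK06}
R.~G. Halburd and R.~J. Korhonen, \emph{Nevanlinna theory for the difference operator}, Ann. Acad. Sci. Fenn. Math. \textbf{31} (2006), 463--478.

\bibitem{HK}
R.~Halburd and R.~Korhonen, \emph{Value distribution and linear operators}, Proc. Edinb. Math. Soc. \textbf{57} (2014), 493--504; arXiv:1309.3333. Statements are cited from the arXiv version.

\bibitem{Hay}
W.~K. Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{Nev}
R.~Nevanlinna, \emph{Zur Theorie der meromorphen Funktionen}, Acta Math. \textbf{46} (1925), 1--99.

\bibitem{Sil}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Mathematics, vol.~106, Springer-Verlag, New York, 1986.

\end{thebibliography}

\end{document}
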